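\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calG}{{\mathcal{G}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calS}{{\mathcal{S}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\zz}{{\mathbf{z}}}
\newcommand{\uu}{{\mathbf{u}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{{\mathrm{red}}}

\begin{document}
\title[Finite-determinacy without exceptional germs]{Topological finite-determinacy of analytic functions without exceptional germs}
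\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated discriminants of a real or complex analytic function germ in $n$ variables give a sequence of $3n$ integers. We prove that this sequence controls the topology of arbitrary singularities in the way the Milnor number controls isolated ones. Among the germs with a given sequence, every germ is topologically determined by a jet of explicit order, the topological type is a locally constant function of that jet, and only finitely many types occur. No germ is excluded, and the germs compared need not lie in a common equisingular analytic family. It follows that topological finite-determinacy is generic inside any set of germs, and that complex formal power series have a well defined topological type.
\end{abstract}
\maketitle

\section{Introduction}

According to R.~Thom~\cite{Th}, finitely many Taylor coefficients decide the local topology of almost every mapping. For analytic germs this was proved by A.~Varchenko~\cite{Va1}. The word ``almost'' discards all holomorphic functions with a non-isolated critical point, since a general perturbation of any high order makes the critical point isolated. J.~Fern\'andez de Bobadilla~\cite{Bo1} brought these functions into the theory by allowing only perturbations inside a fixed ideal. We quote the central step of his work, for complex germs at the origin. Let $\mm$ be the maximal ideal of the ring of convergent power series.

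\begin{theo}[\cite{Va1} for $I=\mm$, \cite{Bo1} in general]
\label{old}
Let $I\subset\mm$ be an ideal and $T$ an irreducible algebraic subset of $I/(I\cap\mm^{r+1})$. Write $T_s$ for its preimage in $I/(I\cap\mm^{s+1})$. For some $s\geq r$ there is a proper closed analytic subset $A\subset T_s$ such that all germs of $I$ with $s$-jet in $T_s\setminus A$ have one topological type.
\end{theo}

By iteration, the germs of $I$ that are not finitely determined within $I$ are confined to a residual set of infinite codimension. Nothing is said about the germs in that set, or about perturbations that move the singular locus and so leave the ideal.

For isolated complex singularities one knows much more, because the Milnor number $\mu$ is available. \emph{Every} germ is determined by its $(\mu+1)$-jet~\cite{To}. The topological type is constant in $\mu$-constant families (\cite{LR}, for $n\neq3$). Each value of $\mu$ is shared by only finitely many types. Our aim is to obtain statements of these three kinds for all analytic germs.

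The invariant replacing $\mu$ comes from O.~Zariski's theory of equisingularity~\cite{Za}. Project the graph of $f$ along a generic direction, take the first generalized discriminant that is not identically zero, and repeat. The degrees and orders met on the way form a sequence $z(f)\in\NN^{3n}$ (Definition~\ref{defz}). These numbers already occur in the algorithms of~\cite{Va1} and~\cite{Bo1}. For surfaces in $\CC^3$, A.~Parusi\'nski and L.~P\u aunescu~\cite{PP2} have recently shown that an analogous sequence characterizes generic Zariski equisingularity of analytic families.

Fix a value $\zz$ of the invariant, let $D\geq2$ bound its entries, and put $N=12D^{n+1}$. We prove, over $\RR$ and over $\CC$, that \emph{on the set of germs with $z(f)=\zz$ the topological right type depends only on the $N$-jet, is a locally constant function of it, and takes finitely many values.} These sets partition $\mm\setminus\{0\}$, so there is no residual set. As a consequence, the ideal in Theorem~\ref{old} can be replaced by an arbitrary set of germs, linear or not (Corollary~\ref{anyset}). Another consequence is that a complex formal power series with arbitrary singularities has a topological type (Corollary~\ref{formal}). The theorem extends to functions on singular spaces and to analytic sets of any codimension (Remark~\ref{tuples}).

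The earlier results based on discriminants obtain a homeomorphism by trivializing an equisingular analytic family~\cite{Va2,PP1}. In~\cite{Va1} and~\cite{Bo1} two germs with the same jet are joined by a segment. In the algebraicity theorems of T.~Mostowski~\cite{Mo} and of M.~Bilski, A.~Parusi\'nski and G.~Rond~\cite{BPR}, the second germ is constructed together with the family. In our problem both germs are given, and the condition $z(f)=\zz$ involves infinitely many non-linear equations. For instance, $x_2^2$ and $(x_2+x_1^k)^2$ have the same invariant and the same $k$-jet, but the interior points of the segment between them have isolated singularities. We do not know whether a connecting equisingular family always exists, and our proof does not produce one.

Instead we compare the roots of the two systems of discriminants directly. A finite jet describes these roots well only at points that are not too close to the preceding discriminant loci. We show that the leading terms of the differences of roots along an arbitrary arc can be read off from another arc, whose contact with those loci is bounded in terms of $\zz$. The tool is the Abhyankar--Jung theorem, and the charts we use are formal relatives of the complex cells of~\cite{BN}. Comparing configurations through leading terms of differences is the idea behind the risometries of~\cite{Ha}. The final interpolation between roots follows the scheme of H.~Whitney~\cite{Wh} and of~\cite{PP1}.

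The paper is organized as follows. Section~2 defines the invariant and describes its level sets in terms of jets. Section~3 states the comparison result, Proposition~\ref{key}, and combines it with nested Artin approximation, applied to the system of discriminants as in~\cite{BPR}. Section~4 contains the Main Theorem and its corollaries. The last section proves Proposition~\ref{key}.

\section{The discriminant sequence and its level sets}

Let $\KK$ be $\RR$ or $\CC$, and write $x=(x_1,\dots,x_n)$ and $x^i=(x_1,\dots,x_i)$. A \emph{germ} is a non-zero element of $\mm\subset\KK\{x\}$. A \emph{formal germ} over a field $L$ of characteristic zero is a non-zero element of $L[[x]]$ without constant term. We denote the $N$-jet of $f$ by $j^Nf$, and the space of $N$-jets by $J^N$. Two germs $f,g$ are \emph{equivalent}, or have the same \emph{topological type}, if $g\circ\phi=f$ for a germ of homeomorphism $\phi$ of $(\KK^n,0)$. The homeomorphisms we construct are subanalytic.

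Let $P(Z)$ be a monic polynomial over a domain of characteristic zero, and let $p_a$ be the sum of the $a$-th powers of its roots. Its \emph{generalized discriminants} are $\Delta_0(P)=1$ and $\Delta_r(P)=\det(p_{a+b})_{0\leq a,b<r}$. Let $H_r(P)$ be the determinant with rows $(p_a,\dots,p_{a+r})$, $0\leq a<r$, followed by $(1,Z,\dots,Z^r)$. Both are universal polynomials in the coefficients of $P$. Suppose that $P$ has exactly $r$ distinct roots $\alpha_j$, with multiplicities $m_j$, and put $P^\red=\prod(Z-\alpha_j)$. Factoring through Vandermonde matrices gives $\Delta_{r'}(P)=0$ for $r'>r$, and
\begin{equation}
\label{hankel}
\Delta_r(P)=m_1\cdots m_r\prod_{j<l}(\alpha_j-\alpha_l)^2,\qquad H_r(P)=\Delta_r(P)\,P^\red .
\end{equation}

\medskip\noindent
\textbf{Algorithm.} Let $f$ be a formal germ over $L$, and put $F_n=u-f$. For $i=n,\dots,1$ we are given $F_i\in L[[u,x^i]]$, not divisible by $u$. Let $d_i$ be the multiplicity of $F_i(0,x^i)$. If the monomial $x_i^{d_i}$ does not occur in $F_i$, stop. Otherwise write $F_i=U_iP_i$, with $U_i$ a unit and $P_i$ a Weierstrass polynomial of degree $d_i$ in $x_i$. Let $r_i$ be the number of distinct roots of $P_i$, and write $\Delta_{r_i}(P_i)=u^{k_i}F_{i-1}$ with $u\nmid F_{i-1}$. If all the steps are completed, $F_0$ is a unit of $L[[u]]$, and we set $U_0=F_0$, $P_0=1$, $d_0=0$. Then
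\begin{equation}
\label{system}
\Delta_r(P_i)=0\quad(r_i<r\leq d_i),\qquad \Delta_{r_i}(P_i)=u^{k_i}U_{i-1}P_{i-1}\qquad(1\leq i\leq n).
\end{equation}

\begin{definition}
\label{defz}
Put
\[z_0(f)=(d_n,\,d_n-r_n,\,k_n,\ \dots,\ d_1,\,d_1-r_1,\,k_1),\]
where the entries not reached by the algorithm are $\infty$. The lexicographic order on $(\NN\cup\{\infty\})^{3n}$ is a well-order. The \emph{discriminant sequence} $z(f)$ is the least value of $z_0(f\circ\varphi)$, as $\varphi$ runs over the formal changes of coordinates.
\end{definition}

If the algorithm stops at step $i$, a general linear change of $x^i$ keeps the entries already computed and allows that step to be completed. This lowers $z_0$. Hence $z(f)\in\NN^{3n}$.

From now on $\zz$ denotes a value of $z_0$ with finite entries, and $d_i,r_i,k_i$ are the corresponding integers. We put
\[D=\max\{2,d_1,\dots,d_n,k_1,\dots,k_n\},\qquad M=10D^{n+1},\qquad N=12D^{n+1}.\]
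We give \emph{weight} $D$ to $u$ and weight $1$ to each $x_j$. If $z_0(f)=\zz$, then $F_i$ has no terms of weight less than $d_i$. The next proof shows that the same is true of $P_i$.

\begin{lema}
\label{jets}
There are a polynomial $c_\zz$ in the coefficients of $j^Nf$ and a family $\calE_\zz$ of polynomials in the Taylor coefficients of $f$, all defined over $\QQ$, with the following properties over any field of characteristic zero.
\begin{enumerate}[(a)]
\item $z_0(f)=\zz$ if and only if $c_\zz(f)\neq0$ and all members of $\calE_\zz$ vanish at $f$.
\item If $c_\zz(f)\neq0$, then $z_0(f)\leq\zz$.
\item On the set $\{z_0=\zz\}$, the numbers $U_i(0)$, and the Taylor coefficients of weight at most $M$ of the coefficients of the $P_i$, are fixed polynomials in $j^Nf$ and $1/c_\zz(f)$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $F=\sum_{a\geq d}F^{(a)}$ be decomposed by weight, and suppose that the coefficient $c$ of $x_i^d$ is invertible. In the Weierstrass factorization $F=UP$ we have $U^{(0)}=c$ and $P^{(d)}=F^{(d)}/c$. For $a>0$, the parts $U^{(a)}$ and $P^{(d+a)}$ are found by the Euclidean division
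\[F^{(d+a)}-\sum_{0<b<a}U^{(b)}P^{(d+a-b)}=U^{(a)}P^{(d)}+c\,P^{(d+a)} .\]
Thus $P$ has no terms of weight less than $d$, and its terms up to a given weight are polynomial in $1/c$ and in the terms of $F$ up to that weight.

Now run the algorithm on a series with indeterminate coefficients, forcing the values in $\zz$. At step $i$, delete from $F_i$ the terms of weight less than $d_i$, invert the coefficient $c_i$ of $x_i^{d_i}$, and form $P_i$. Then delete from $\Delta_{r_i}(P_i)$ the terms not divisible by $u^{k_i}$, and divide by $u^{k_i}$ to get $F_{i-1}$. Let $c_0=F_0(0)$. Let $c_\zz$ be the product of the numerators of $c_n,\dots,c_0$, each $c_i$ being written over a product of powers of the earlier numerators. Let $\calE_\zz$ consist of the numerators of all deleted coefficients, and of all coefficients of the $\Delta_r(P_i)$ with $r_i<r\leq d_i$.

The terms of $F_n$ of weight at most $N$ depend only on $j^Nf$. Each step lowers this range by at most $d_i+Dk_i$, and $n(D+D^2)\leq2D^{n+1}=N-M$. So $c_\zz$ and the coefficients mentioned in (c) depend only on $j^Nf$.

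Suppose $c_\zz(f)\neq0$. As long as the equations of $\calE_\zz$ hold, the forced computation is the true one, and the non-vanishing of the $c_i$ shows that the entries of $z_0(f)$ are those of $\zz$. The first equation that fails, if there is one, makes the corresponding entry $d_i$, $d_i-r_i$ or $k_i$ smaller. Conversely, if $z_0(f)=\zz$, then every $c_i$ is non-zero and every equation holds. This proves (a), (b) and (c).
\end{proof}

Let $W_\zz\subset J^N$ be the set of jets $j^Nf$ such that $c_\zz(f\circ\varphi)\neq0$ for some change of coordinates $\varphi$. It is Zariski open, and by the lemma
\begin{equation}
\label{semicont}
z(f)=\zz\ \Longrightarrow\ j^Nf\in W_\zz\ \Longrightarrow\ z(f)\leq\zz .
\end{equation}
Moreover, by the minimality in Definition~\ref{defz},
\begin{equation}
\label{goodcoord}
\text{if }z(f)=\zz,\text{ then}\quad z_0(f\circ\varphi)=\zz\iff c_\zz(f\circ\varphi)\neq0 .
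\end{equation}
The last condition involves only $j^N\varphi$. In particular the minimum is attained by a polynomial $\varphi$.

\section{Topological types in fixed coordinates}

A \emph{meromorphic family} is a series $g\in\KK((t))[[x]]$ such that $t^ag(t,t^ax)\in\KK\{t,x\}$ for some $a\in\NN$. For small $t\neq0$ it defines a convergent series $g_t$. The radius of convergence of $g_t$ may tend to zero with $t$, and $g_t$ need not have a limit. We use the same term for series in $(u,x)$.

\begin{prop}
\label{key}
Let $f$ be a germ with $z_0(f)=\zz$. Let $g$ be a meromorphic family of germs such that $z_0(g_t)=\zz$ for all small $t>0$, and $j^Ng_t\to j^Nf$ as $t\to0$. Then $g_t$ is equivalent to $f$ for all small $t>0$.
\end{prop}

We postpone the proof to Section~5. The case in which $g$ does not depend on $t$ is already the determinacy statement. To use the general case we need a supply of meromorphic families.

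\begin{lema}
\label{models}
There is a family of convergent series $f_G$, parametrized by an affine space $\calG$ over $\KK$, with the following properties.
\begin{enumerate}[(i)]
\item The Taylor coefficients of $f_G$ are polynomials in $G$, and the set $B$ of those $G$ for which $f_G$ is a germ with $z_0(f_G)=\zz$ is Zariski locally closed.
\item If $G(t)$ is a vector of convergent Laurent series, then $f_{G(t)}$ is a meromorphic family.
\item Every formal germ $f$ over $\KK$ with $z_0(f)=\zz$ has the $N$-jet of some $f_G$ with $G\in B$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $y=(y_1,\dots,y_m)$, and let $\calG_m$ be the space of $m$-tuples $G(x,y)$ of polynomials of degree at most $m$ with $G(0,0)=0$ and $\partial_yG(0,0)=0$. Let $f_G$ be the first component of the solution of $y=G(x,y)$, $y(0)=0$. These families increase with $m$. Over any field $L$ of characteristic zero their union is the set of algebraic series without constant term, because the algebraic series form the henselization of $L[x]_{(x)}$ (see~\cite{AMR}).

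Each $\calG_m$ satisfies (i). Indeed, by Lemma~\ref{jets}(a) and the Hilbert basis theorem, the corresponding set $B_m$ is given over every $L$ by the same finite set of equations and one inequation. Each $\calG_m$ also satisfies (ii). If $G(t)$ has poles of order at most $p$, the substitution $x=t^{2p+2}\xi$, $y=t^{p+1}\eta$ turns the equation into $\eta=t\,\tilde G(t,\xi,\eta)$ with $\tilde G$ analytic, and the implicit function theorem applies. It remains to prove (iii) for some $m$.

We use the nested approximation theorem (\cite{Po}; see also~\cite{Ro}). It says that if a polynomial system over a field has a solution in formal power series, each unknown depending only on a prescribed initial segment of the variables, then it has a solution in algebraic series, with the same constraints, agreeing with the first to any given order.

Let $f$ be a formal germ over $L$ with $z_0(f)=\zz$. Regard~(\ref{system}) as a system whose unknowns are the coefficients of $P_i$ and the series $U_{i-1}$, all in $L[[u,x^{i-1}]]$. Take an algebraic solution $\hat P_i,\hat U_{i-1}$ congruent to the given one modulo $(u,x)^{N+1}$. Since $\partial_u\hat P_n(0)\neq0$, we have $\hat P_n=\text{unit}\cdot(u-\hat f(x))$ with $\hat f$ algebraic. Substituting $u=f(x)$ shows that $j^N\hat f=j^Nf$. The algorithm applied to $\hat f$ returns the $\hat P_i$, so $z_0(\hat f)=\zz$. Thus $j^Nf$ comes from $B_m(L)$, for an $m$ that may depend on $f$.

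Suppose that for each $m$ some formal germ $f^{(m)}$ over $\KK$ violates (iii) for $\calG_m$. Taken coefficient by coefficient, these define a series $f^*$ over a non-principal ultrapower $L$ of $\KK$. By Lemma~\ref{jets}(a), $z_0(f^*)=\zz$. So $j^Nf^*$ comes from $B_{m_0}(L)$ for some $m_0$. This is expressed by finitely many polynomial conditions, so $j^Nf^{(m)}$ comes from $B_{m_0}(\KK)$ for infinitely many $m$. Any such $m\geq m_0$ gives a contradiction.
\end{proof}

\begin{prop}
\label{fixed}
The set $J_\zz\subset J^N$ of jets of formal germs over $\KK$ with $z_0=\zz$ is semialgebraic, and it is constructible if $\KK=\CC$. Each of its points is the jet of a convergent germ with $z_0=\zz$. Two germs with $z_0=\zz$ whose jets lie in the same connected component of $J_\zz$ are equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{models}, $J_\zz$ is the image of $B$ under the polynomial map $G\mapsto j^Nf_G$. This gives the first two assertions. By Proposition~\ref{key} for constant families, the type of a germ with $z_0=\zz$ is a function of its jet in $J_\zz$.

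Let $\gamma:[0,1]\to J_\zz$ be a continuous semialgebraic path. Choose a semialgebraic lift to $B$, not necessarily continuous or bounded. By Puiseux's theorem there are an integer $q\geq1$ and a vector $G(t)$ of convergent Laurent series such that $G(t)\in B$ and $\gamma(t^q)=j^Nf_{G(t)}$ for small $t>0$. By Proposition~\ref{key}, the type is constant along $\gamma$ near $0$. The same argument applies on both sides of every parameter value, so the type is constant along $\gamma$. Finally, any two points of a connected semialgebraic set are joined by such a path~\cite{BCR}.
\end{proof}

\section{The main result}

Let $\Sigma_\zz$ be the set of germs $f$ with $z(f)=\zz$. These sets partition $\mm\setminus\{0\}$ and are invariant under analytic changes of coordinates.

\medskip\noindent
\textbf{Main Theorem.} {\em Let $\KK$ be $\RR$ or $\CC$. Let $\zz\in\NN^{3n}$ be a discriminant sequence, $D$ the maximum of $2$ and its entries, and $N=12D^{n+1}$.
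\begin{enumerate}
\item Two germs of $\Sigma_\zz$ with the same $N$-jet are topologically right equivalent.
\item For each $f\in\Sigma_\zz$ there is a neighbourhood $O$ of $j^Nf$ in $J^N$ such that every $g\in\Sigma_\zz$ with $j^Ng\in O$ is topologically right equivalent to $f$. If $\KK=\CC$, then $O$ can be taken Zariski open.
\item The germs of $\Sigma_\zz$ have only finitely many topological types.
\end{enumerate}}

\medskip
By (2), the type is constant in any family with constant discriminant sequence over a connected base, as soon as the $N$-jets vary continuously. Nothing is required of the higher coefficients or of the radii of convergence. The corresponding statement for the L\^e numbers fails even for analytic families~\cite{Bo2}.

\begin{remark}
By~(\ref{semicont}) and noetherianity, $z$ takes finitely many values on the polynomials of bounded degree, and hence on the germs of bounded Milnor number. So (3) contains the classical finiteness theorem for isolated singularities. In the other direction, every germ is equivalent to a polynomial~\cite[Theorem~1.2]{BPR}, and by (3) the degree of that polynomial can be bounded in terms of $z(f)$. Note that $z$ is an analytic invariant but not a topological one. We do not claim that $N$ is optimal, and the proof gives no explicit bound in (3).
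\end{remark}

\begin{proof}[Proof of the Main Theorem]
The set $J_\zz$ has finitely many connected components, and they are open in it. If $\KK=\CC$ they are Zariski open in it. Indeed, they are constructible, and the Zariski closure of a constructible set is its ordinary closure.

Let $f\in\Sigma_\zz$, and choose a polynomial change of coordinates $\varphi$ with $z_0(f\circ\varphi)=\zz$. By Proposition~\ref{fixed}, the type of $f$ is determined by the component $C$ of $J_\zz$ containing $j^N(f\circ\varphi)$. This proves (3).

Write $C=J_\zz\cap O'$ with $O'$ open, and Zariski open if $\KK=\CC$. Let $O$ be the set of jets $j^Ng$ such that $c_\zz(g\circ\varphi)\neq0$ and $j^N(g\circ\varphi)\in O'$. If $g\in\Sigma_\zz$ and $j^Ng\in O$, then $z_0(g\circ\varphi)=\zz$ by~(\ref{goodcoord}), so $j^N(g\circ\varphi)\in C$. Proposition~\ref{fixed} gives (2), and (1) is a special case.
\end{proof}

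The \emph{Zariski topology} of $\mm$ is generated by the preimages of the Zariski open subsets of the jet spaces. A germ $f$ in a set $T$ is \emph{finitely determined within} $T$ if, for some $l$, every $g\in T$ with $j^lg=j^lf$ is equivalent to $f$.

\begin{cor}
\label{anyset}
Let $T$ be any non-empty set of germs, with the Zariski topology or with the $\mm$-adic topology. The germs that are finitely determined within $T$ contain an open dense subset of $T$. If $\KK=\CC$ and $T$ is Zariski irreducible, then all germs in a dense Zariski open subset of $T$, defined by a condition on a finite jet, have the same topological type.
\end{cor}

\begin{proof}
Let $T'\subset T$ be open and non-empty, and let $\zz$ be the least value of $z$ on $T'$. By~(\ref{semicont}), $T'\cap\Sigma_\zz=\{g\in T':j^Ng\in W_\zz\}$, which is open. So $z$ is locally constant on an open dense subset of $T$. Any neighbourhood of a germ contains all members of $T$ that agree with it to high order. Hence the germs of this subset are finitely determined within $T$, by part (1) of the Main Theorem.

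For the last assertion take $T'=T$ and $f\in T\cap\Sigma_\zz$, and let $O$ be as in part (2). The germs of $T$ with $N$-jet in $O\cap W_\zz$ form the required subset.
\end{proof}

For example, $T$ may consist of the solutions of any system of partial differential equations. The second assertion applies to the non-zero determinants of $k\times k$ matrices with entries in an ideal contained in $\mm$. More generally, it applies to the non-zero part of the image of a linear space under any Zariski continuous map to $\mm$.

\begin{cor}
\label{formal}
Let $f$ be a formal germ over $\CC$ and $\zz=z(f)$. There are a change of coordinates $\varphi$ and a convergent germ $g$ with $z_0(g)=z_0(f\circ\varphi)=\zz$ and $j^Ng=j^N(f\circ\varphi)$. The topological type of $g$ does not depend on these choices. It is an invariant of the formal right equivalence class of $f$, and it is the type of $f$ when $f$ converges.
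\end{cor}

\begin{proof}
Existence follows from Proposition~\ref{fixed}. By~(\ref{goodcoord}), the $N$-jets of the allowed $\varphi$ form a non-empty Zariski open subset of a complex affine space. This set is connected. So all the jets $j^N(f\circ\varphi)$ lie in one component of $J_\zz$, and Proposition~\ref{fixed} shows that the type of $g$ is well defined. The collection of series $f\circ\varphi$ depends only on the formal class of $f$. If $f$ converges, we may take $\varphi$ polynomial and $g=f\circ\varphi$.
\end{proof}

\section{Comparison of two systems of discriminants}

We now prove Proposition~\ref{key}. We work over $\CC$. If $\KK=\RR$, all the series produced by the algorithm have real coefficients, which will be used at the end.

\medskip\noindent
\textbf{Preparation.} Let $P_i,U_i$ be the series attached to $f$, and $Q_i,V_i$ those attached to $g_t$ for small $t>0$. By Lemma~\ref{jets}(c),
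\begin{equation}
\label{low}
\text{in the coefficients of $Q_i-P_i$, the terms of weight $\leq M$ lie in $t\,\CC\{t\}[u,x]$.}
\end{equation}
We claim that for every large integer $A$ the \emph{rescaling} $u=t^{AD}\upsilon$, $x=t^A\xi$ turns $t^{-Ad_i}Q_i$ into a Weierstrass polynomial over $\CC\{t,\upsilon,\xi^{i-1}\}$, and $V_i$ into a unit of $\CC\{t,\upsilon,\xi^i\}$.

Assume by descending induction that the product $V_iQ_i$ is a meromorphic family. It has no terms of weight less than $d_i$. By Lemma~\ref{jets}(c), its part of weight $d_i$ is holomorphic at $t=0$, and equals there the corresponding part of $U_iP_i$. So for large $A$ the rescaled series $t^{-Ad_i}V_iQ_i$ converges, and reduces at $t=0$ to that part, which is regular of order $d_i$ in $\xi_i$. Apply Weierstrass preparation in $\CC\{t,\upsilon,\xi^i\}$. The resulting polynomial equals $\xi_i^{d_i}$ when $\upsilon=\xi^{i-1}=0$, because the series is divisible by $\xi_i^{d_i}$ there. By uniqueness of preparation for each small $t>0$, the two factors are the rescaled $V_i$ and $t^{-Ad_i}Q_i$. Then $\Delta_{r_i}(Q_i)/u^{k_i}$ is a meromorphic family, and the induction continues. Increasing $A$ preserves these properties, so the claim holds. The same statements are clear for $P_i$ and $U_i$. We fix $A$.

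If $d_i=0$ for some $i\geq1$, we replace $P_i$ and $Q_i$ by $x_i$, and put $d_i=r_i=1$. Equations~(\ref{system}) remain true for both systems, except that the factor $P_{i-1}$, or $Q_{i-1}$, is omitted when it is one of the replaced polynomials.

\medskip\noindent
\textbf{Perturbation of roots.} The next two lemmas say that multiple roots are stable under perturbation, provided that their number does not change.

\begin{lema}
\label{perturb}
Let $v$ be a valuation of residue characteristic zero. Let $P,Q$ be monic polynomials of the same degree that split over the valuation ring, each with exactly $r$ distinct roots. Put $e=v(\Delta_r(P))$. Suppose that the coefficients of $P-Q$ have valuation at least $m>2e$. Then the distinct roots $\alpha_j$ of $P$ and $\beta_j$ of $Q$ can be numbered so that their multiplicities agree and $v(\alpha_j-\beta_j)\geq m-e$.
\end{lema}

\begin{proof}
We have $v(\Delta_r(Q))=e$. By~(\ref{hankel}), $\sum_{l\neq j}v(\alpha_j-\alpha_l)\leq e/2$, and likewise for the $\beta_j$. Let $m_j,m_j'$ be the multiplicities. Power sums are polynomials in the coefficients, so for every polynomial $G$ over the valuation ring
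\begin{equation}
\label{sums}
v\Big(\sum m_lG(\alpha_l)-\sum m_l'G(\beta_l)\Big)\geq m .
\end{equation}
Put $G_j=\prod_{l\neq j}(Z-\alpha_l)$. Taking $G=G_jQ^\red$ gives $v(Q^\red(\alpha_j))\geq m-e/2$. Let $\beta$ be a root of $Q$ nearest to $\alpha_j$. Every other root $\beta'$ satisfies $v(\alpha_j-\beta')\leq v(\beta-\beta')$. Hence $v(\alpha_j-\beta)\geq m-e>e/2$. Distinct $\alpha_j$ therefore give distinct $\beta$, and this is the numbering. Taking $G=G_j$ in~(\ref{sums}) now gives $v((m_j-m_j')G_j(\alpha_j))\geq m-e>e/2$. Thus $m_j=m_j'$.
\end{proof}

Consider the rings
\[\calS=\bigcup_q\CC[[s^{1/q}]]\ \subset\ \calA=\bigcup_q\CC[[t^{1/q},s^{1/q}]]\ \subset\ \calB=\bigcup_q\CC((t^{1/q}))[[s^{1/q}]].\]
Let $\mathfrak t\subset\calA$ be the ideal of series vanishing at $t=0$. For rational $m>0$ put $I_m=\mathfrak t+s^m\calB$. This is an ideal of the ring $\calA+s^m\calB$.

We will use the Abhyankar--Jung theorem (see~\cite{PR}) in the following form. Let $P$ be a monic polynomial over a ring of formal power series over $\CC$, with exactly $r$ distinct roots. If $\Delta_r(P)$ is a monomial times a unit, then $P$ splits once suitable roots of the variables in that monomial are adjoined. (Apply the usual statement to $P^\red$.) By~(\ref{hankel}), each non-zero difference of roots is then a monomial times a unit.

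\begin{lema}
\label{perturbt}
Let $P\in\calS[Z]$ and $Q\in\calB[Z]$ be monic polynomials of the same degree, split over these rings, each with exactly $r$ distinct roots. Suppose that $\Delta_r(P)$ and $\Delta_r(Q)$ both have order $e$ in $s$, and that $Q\equiv P\bmod I_m$ with $m>4e$. Then the distinct roots can be numbered so that their multiplicities agree and:
\begin{enumerate}[(a)]
\item $\beta_j\equiv\alpha_j\bmod I_{m-3e}$;
\item for $j\neq l$, the differences $\beta_j-\beta_l$ and $\alpha_j-\alpha_l$ have the same order in $s$. The leading coefficient of the first is a fractional power series in $t$ whose value at $t=0$ is the leading coefficient of the second.
\end{enumerate}
\end{lema}

\begin{proof}
The quotients $\Delta_r(Q)/s^e$ and $H_r(Q)/s^e$ are congruent modulo $I_{m-e}$ to the corresponding quotients for $P$. In particular the first is a unit of $\calA+s^{m-e}\calB$. By~(\ref{hankel}) there is a monic $Q_1\in\calA[Z]$ of degree $r$ with $Q_1\equiv Q^\red\bmod s^{m-e}$. Since $m-e>e$, the discriminant of $Q_1$ is $s^e$ times a unit of $\calA$. By the Abhyankar--Jung theorem, $Q_1=\prod(Z-\gamma_j)$ with $\gamma_j\in\calA$, and each $\gamma_j-\gamma_l$ with $j\ne l$ is a unit of $\calA$ times $s^a$, for some $a\leq e/2$.

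Lemma~\ref{perturb}, applied to $Q_1$ and $Q^\red$, gives $\beta_j\equiv\gamma_j\bmod s^{m-2e}$. Let $m_j'$ be the multiplicity of $\beta_j$, and put $Q_2=\prod(Z-\gamma_j)^{m'_j}$. Then $Q_2\equiv Q\bmod s^{m-2e}$. Hence $Q_2|_{t=0}$, which has $r$ distinct roots, is congruent to $P$ modulo $s^{m-2e}$. A second application of Lemma~\ref{perturb} gives equal multiplicities and $\gamma_j|_{t=0}\equiv\alpha_j\bmod s^{m-3e}$. This proves (a). Since $m-3e>e/2$, it also proves (b).
\end{proof}

\noindent
\textbf{Comparison along arcs.} Let $\mathbb F$ be the field of formal Puiseux series in $\tau$ over $\CC$. Two lists $(a_1,\dots,a_d)$ and $(b_1,\dots,b_d)$ in $\mathbb F$ are \emph{alike} if, for all $j$ and $l$, the differences $a_j-a_l$ and $b_j-b_l$ are both zero or have the same leading term. Then $a_j\mapsto b_j$ is a bijection between the underlying sets.

This bijection depends only on the two sets. Otherwise some non-trivial permutation $\omega$ of the first set would preserve the leading terms of differences. Around a non-trivial cycle, the differences $\omega^{k+1}a-\omega^ka$ would all have the same leading term, although their sum is zero.

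Roots will be listed with multiplicity. The following lemma is the heart of the proof. It imposes no upper bound on the orders of $u$ and of the $P_j(u,x^j)$.

\begin{lema}
\label{arcs}
Let $1\leq i\leq n$. Let $u\in\mathbb F$ be non-zero of order greater than $AD$, and let $x_j,y_j\in\mathbb F$, for $1\leq j<i$, have order greater than $A$. Suppose that for each such $j$ we have $P_j(u,x^j)\neq0$, and that the lists
\begin{equation}
\label{lists}
\big(x_j,\ \text{roots of }P_j(u,x^{j-1},Z)\big),\qquad\big(y_j,\ \text{roots of }Q_j(\tau,u,y^{j-1},Z)\big)
\end{equation}
are alike for some ordering of the roots. Then the lists of roots of $P_i(u,x^{i-1},Z)$ and of $Q_i(\tau,u,y^{i-1},Z)$ are alike for some ordering.
\end{lema}

\begin{proof}
We place each of the two arcs in a chart on which all differences of roots are monomials times units. The two charts also contain a second pair of arcs, of bounded contact with the discriminants, on which Lemma~\ref{perturbt} identifies the monomials and their coefficients.

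\smallskip
\textbf{Step 1: the rings.} Let $\rho_0=\ord u$. Let $\Lambda$ be the finite set of orders of the non-zero differences inside the lists~(\ref{lists}), for all $j<i$. Its elements exceed $A$, because the rescaled polynomials are Weierstrass polynomials. Choose a rational $\varepsilon\in(0,1)$ so small that $\varepsilon M$ is less than the distance between any two distinct elements of $\Lambda$, and
\begin{equation}
\label{eps}
(1-\varepsilon)(\rho_0-\varepsilon M)>AD,\qquad(1-\varepsilon)(\rho-\varepsilon M)>A\quad(\rho\in\Lambda).
\end{equation}
Take variables $t,\lambda,s$ and $\sigma=(\sigma_0,\dots,\sigma_{i-1})$. Put $\mu=t^{1-\varepsilon}\lambda$ and
\[R=\bigcup_q\CC[[\mu^{1/q},s^{1/q},\sigma]]\ \subset\ R'=\bigcup_q\CC[[t^{1/q},\lambda^{1/q},s^{1/q},\sigma]].\]
An element of $R'$ \emph{has initial term} $c\,\mathbf m$ if it is the product of a monomial $\mathbf m$ in $t,\lambda,s$ and a unit with constant term $c$. We write the monomials in $\mu$ and $s$ as
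\[\mathbf m(\rho,\eta)=\mu^{\rho-\varepsilon\eta}s^\eta .\]

We use two kinds of substitution. The first kind consists of two maps $\theta,\theta':R'\to\mathbb F$. Both send $(t,\lambda,s)$ to $(\tau,\tau^\varepsilon,\tau^\varepsilon)$, and they send the $\sigma_j$ to series of positive order to be chosen. They take an element with initial term $c\,\mathbf m(\rho,\eta)$ to a series with leading term $c\tau^\rho$. The second kind consists of maps $\psi_\kappa:R'\to\calB$, for rational $\kappa>0$. They fix $t$ and $s$, and send $\sigma$ to $0$ and $\lambda$ to $t^{\varepsilon-1}s^\kappa$. Thus $\psi_\kappa(\mu)=s^\kappa$ and $\psi_\kappa(R)\subset\calS$.

Let $c\tau^{\rho_0}$ be the leading term of $u$. Put $\uu=\mathbf m(\rho_0,D)(c+\sigma_0)$, and choose $\theta(\sigma_0)=\theta'(\sigma_0)$ so that $\uu$ is sent to $u$. By~(\ref{eps}), $\uu\in t^{AD}s^DR'$. Finally put $M_0=M$ and $M_j=M_{j-1}-4D^{j+1}$. Then $M_j>6D^{n+1}$ for $j<n$.

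We will construct successively $X_j\in R$ and $Y_j\in R'$ for $1\leq j<i$, involving among the $\sigma$'s only $\sigma_0,\dots,\sigma_j$, such that:
\begin{enumerate}[(i)]
\item $\theta(X_j)=x_j$ and $\theta'(Y_j)=y_j$;
\item $X_j\in sR$ and $Y_j\in t^AsR'$;
\item $P_j(\uu,X^j)$ and $Q_j(t,\uu,Y^j)$ have one and the same initial term, in which the exponent of $s$ is at most $D^{j+2}/2$;
\item $\psi_\kappa(Y_j-X_j)\in I_{M_j}$ for all $\kappa\in\calK$.
\end{enumerate}
Here $\calK$ is an infinite subset of $\{1,\frac12,\frac13,\dots\}$, which is made smaller at each stage. The substitutions in $Q_j$ and $V_j$ are made through the rescaled series, as (ii) allows. Let $1\leq j\leq i$, and assume that the construction is done for all indices less than $j$.

\smallskip
\textbf{Step 2: the roots at level $j$.} Put $P=P_j(\uu,X^{j-1},Z)$ and $Q=Q_j(t,\uu,Y^{j-1},Z)$. By~(\ref{system}) and (iii), both have exactly $r_j$ distinct roots, and $\Delta_{r_j}(P)$ and $\Delta_{r_j}(Q)$ are unit multiples of the same monomial in $\mu$ and $s$. The exponent $E$ of $s$ in this monomial is at most $D^2$ if $j=1$, and at most $D^2+D^{j+1}/2$ if $j>1$. In both cases
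\begin{equation}
\label{depth}
E\leq D^{j+1}.
\end{equation}
Apply the Abhyankar--Jung theorem to $P$ and to the rescaled $Q$. The coefficient of $Z^{d_j-l}$ in $P_j$ or $Q_j$ has only terms of weight at least $l$, so it becomes divisible by $s^l$. Hence the distinct roots $\alpha_l$ of $P$ lie in $sR$, and the distinct roots $\beta_l$ of $Q$ lie in $t^AsR'$. The difference of two distinct roots of either polynomial has an initial term.

After substitution, the terms of weight greater than $M$ in the coefficients of $P_j$ and $Q_j$ are divisible by $s^M$. For the other terms we use~(\ref{low}) and (iv). We obtain
\[\psi_\kappa(Q)\equiv\psi_\kappa(P)\bmod I_{M_{j-1}}\qquad(\kappa\in\calK).\]
The discriminants $\Delta_{r_j}$ of these two polynomials have the same order $e$ in $s$. By~(\ref{depth}), $e\leq D^{j+1}+1$ for small $\kappa$. Then $M_{j-1}>4e$ and $M_{j-1}-3e\geq M_j$, so Lemma~\ref{perturbt} applies. After shrinking $\calK$, we may assume that the numbering it provides does not depend on $\kappa$. In particular
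\begin{equation}
\label{close}
\psi_\kappa(\beta_l-\alpha_l)\in I_{M_j}\qquad(\kappa\in\calK).
\end{equation}

For $l\neq l'$, write the initial terms of $\alpha_l-\alpha_{l'}$ and $\beta_l-\beta_{l'}$ as $c\mu^as^\eta$ and $c't^b\mu^{a'}s^{\eta'}$, with $b\in\QQ$. Under $\psi_\kappa$, the first difference has order $\kappa a+\eta$ in $s$ and leading coefficient $c$. The second has order $\kappa a'+\eta'$, and its leading coefficient is $c't^b$ plus higher powers of $t$. Lemma~\ref{perturbt}(b), for two values of $\kappa$, gives $b=0$, $c'=c$, $a'=a$ and $\eta'=\eta$. Thus
\begin{equation}
\label{sameinit}
\alpha_l-\alpha_{l'}\text{ and }\beta_l-\beta_{l'}\text{ have the same initial term.}
\end{equation}

It follows that the lists $(\theta\alpha_l)$ and $(\theta'\beta_l)$, taken with multiplicities, are alike. By (i), they are the roots of $P_j(u,x^{j-1},Z)$ and $Q_j(\tau,u,y^{j-1},Z)$. If $j=i$, the lemma is proved. If $j<i$, the uniqueness noted before the lemma shows that $\theta\alpha_l\mapsto\theta'\beta_l$ is the bijection occurring in~(\ref{lists}).

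\smallskip
\textbf{Step 3: the next coordinate.} Let $j<i$. Number the roots so that $\theta\alpha_1$ is nearest to $x_j$. Let $c\tau^\rho$ be the leading term of $x_j-\theta\alpha_1$. By hypothesis it is also the leading term of $y_j-\theta'\beta_1$. For $l\neq1$, let $c_l\mathbf m(\rho_l,\eta_l)$ be the initial term of $\alpha_1-\alpha_l$. Then $\rho,\rho_l\in\Lambda$, and $1\leq\eta_l\leq D^{j+1}/2$ by~(\ref{depth}).

Of any two monomials $\mathbf m(\rho_l,\eta_l)$ and $\mathbf m(\rho_{l'},\eta_{l'})$, one divides the other, because $(\alpha_1-\alpha_l)-(\alpha_1-\alpha_{l'})$ has an initial term. Hence $\rho_l\leq\rho_{l'}$ implies $\eta_l\leq\eta_{l'}$. Define
\[\eta=\max\big(\{1\}\cup\{\eta_l:\rho_l\leq\rho\}\big),\]
\[X_j=\alpha_1+\mathbf m(\rho,\eta)(c+\sigma_j),\qquad Y_j=\beta_1+\mathbf m(\rho,\eta)(c+\sigma_j).\]
Observe that $\eta\leq D^{j+1}/2$, however large $\rho$ is. We can choose $\theta(\sigma_j)$ and $\theta'(\sigma_j)$ of positive order so that (i) holds. Property (ii) follows from~(\ref{eps}), and (iv) from~(\ref{close}).

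To check (iii), consider $X_j-\alpha_l=\mathbf m(\rho,\eta)(c+\sigma_j)+(\alpha_1-\alpha_l)$ for $l\neq1$.
\begin{itemize}
\item If $\rho_l<\rho$, then $\eta_l\leq\eta$, and $\rho_l-\varepsilon\eta_l<\rho-\varepsilon\eta$ by the choice of $\varepsilon$. The initial term is $c_l\mathbf m(\rho_l,\eta_l)$.
\item If $\rho_l>\rho$, the reverse inequalities hold. The initial term is $c\,\mathbf m(\rho,\eta)$.
\item If $\rho_l=\rho$, then $\eta_l=\eta$. Moreover $c+c_l\neq0$, since $\theta\alpha_l$ is not nearer to $x_j$ than $\theta\alpha_1$ is. The initial term is $(c+c_l)\mathbf m(\rho,\eta)$.
\end{itemize}
For $l=1$ the initial term is $c\,\mathbf m(\rho,\eta)$. By~(\ref{sameinit}), $Y_j-\beta_l$ has the same initial term as $X_j-\alpha_l$ in every case. The exponent of $s$ in it is at most $\eta$. Multiplying the $d_j\leq D$ factors gives (iii), and the induction is complete.
\end{proof}

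\noindent
\textbf{Construction of the homeomorphism.} Two lists of complex numbers $(a_j)$ and $(b_j)$ are \emph{$\delta$-close} if
\[|(b_j-b_l)-(a_j-a_l)|\leq\delta\,|a_j-a_l|\qquad\text{for all }j,l.\]
A point $(u,x^{i-1})\in\CC^i$ is \emph{general} if $u\neq0$ and $P_j(u,x^j)\neq0$ for $1\leq j<i$. General points are dense near the origin.

\begin{lema}
\label{uniform}
Given $i$ and $\gamma>0$, there is $\delta>0$ such that for each $t\in(0,\delta)$ the following holds in a neighbourhood of the origin, which may depend on $t$. Let $(u,x^{i-1})$ be general, and let $(u,y^{i-1})$ be another point. Suppose that for every $j<i$ the lists~(\ref{lists}), with $t$ in place of $\tau$, are $\delta$-close for some ordering of the roots. Then the lists of roots of $P_i(u,x^{i-1},Z)$ and $Q_i(t,u,y^{i-1},Z)$ are $\gamma$-close for some ordering.
\end{lema}

\begin{proof}
Closeness is unaffected by rescaling, so we use the rescaled polynomials. Take as coordinates $\delta$, $t$, the two rescaled points, and the ordered lists of rescaled roots at all levels $j\leq i$. Let $S$ be the set where $\delta>0$, $t>0$, the hypothesis holds, and the conclusion fails for every ordering. It is semianalytic near the origin.

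If the lemma is false, $S$ contains points at which $\delta$, $t$ and the two rescaled points are arbitrarily small. The roots are then small too, so the origin lies in the closure of $S$. By the curve selection lemma there is a real analytic arc in $S$ tending to the origin. Reparametrize it so that $t=\tau$, and undo the rescaling. Since $\delta\to0$ along the arc, the hypotheses of Lemma~\ref{arcs} hold. So the roots at level $i$ are alike for some ordering, and hence $\gamma$-close for small $\tau$. This contradicts the definition of $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $\gamma_n=1/(2D)$. For $i=n,\dots,1$, let $\delta_i$ be given by Lemma~\ref{uniform} for $i$ and $\gamma_i$, and put $\gamma_{i-1}=\min(\gamma_i,\delta_i/2)$. Fix a small $t>0$, less than every $\delta_i$, and drop it from the notation. Starting from $h_0(u)=u$, we construct germs of homeomorphisms of $(\CC^{i+1},0)$ of the form
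\[h_i(p,x_i)=\big(h_{i-1}(p),\,x_i+w_i(p,x_i)\big),\qquad p=(u,x^{i-1}).\]
We require that $w_i(p,\cdot)$ be $2\gamma_i$-Lipschitz on $\CC$, and that $Z\mapsto Z+w_i(p,Z)$ carry the roots of $P_i(p,Z)$ to those of $Q_i(h_{i-1}(p),Z)$, with their multiplicities.

Suppose that $h_0,\dots,h_{i-1}$ are constructed. We have $2\gamma_j\leq\delta_i$ for $j<i$. So Lemma~\ref{uniform} applies to $p$ and $h_{i-1}(p)$ whenever $p$ is general and small. It gives $\gamma_i$-close lists $(a_l)$ and $(b_l)$ of the roots of $P_i(p,Z)$ and $Q_i(h_{i-1}(p),Z)$. Closeness is preserved under limits, so such lists exist for \emph{all} small $p$.

As $\gamma_i<1$, the rule $a_l\mapsto b_l$ is a bijection of the sets of roots that preserves multiplicities. It does not depend on the choice of lists. Indeed, two such bijections differ by a permutation $\omega$ that changes the argument of each difference by at most $2\arcsin\gamma_i\leq\pi/(2D)$. A non-trivial cycle of $\omega$ would have length at most $D$. The differences $\omega^{k+1}a-\omega^ka$ around it would then lie in an open half-plane bounded by a line through $0$, and could not add up to zero.

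For real numbers $v_l$ with $|v_l-v_{l'}|\leq\gamma_i|a_l-a_{l'}|$, the function
\[Z\longmapsto\frac12\Big(\min_l\big(v_l+\gamma_i|Z-a_l|\big)+\max_l\big(v_l-\gamma_i|Z-a_l|\big)\Big)\]
is $\gamma_i$-Lipschitz and takes the value $v_l$ at $a_l$. Apply this to the real and imaginary parts of $b_l-a_l$, to define the real and imaginary parts of $w_i(p,Z)$. Then $w_i$ has the two required properties.

The formula is continuous in the lists and depends only on the bijection they define. If $p_\nu\to p$, any limit of $\gamma_i$-close lists at $p_\nu$ is a pair of $\gamma_i$-close lists at $p$. By uniqueness of the bijection, $w_i$ is continuous. Also $w_i(0,0)=0$, since all roots vanish at $p=0$. As $2\gamma_i<1$, the map $h_i$ is injective, so it is a germ of homeomorphism by invariance of domain. It is defined by first-order conditions from restricted analytic functions, so it is subanalytic.

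The map $h_n$ preserves $u$ and carries $\{P_n=0\}$, the graph of $f$, onto $\{Q_n=0\}$, the graph of $g_t$. Define $\phi$ by $h_n(f(x),x)=(f(x),\phi(x))$. Then $\phi$ is a germ of homeomorphism and $g_t\circ\phi=f$.

Finally let $\KK=\RR$. If $h_{i-1}$ commutes with complex conjugation, so does the bijection of roots, by its uniqueness. The extension formula changes sign with the $v_l$, so $h_i$ commutes with conjugation as well. Therefore $\phi$ and $\phi^{-1}$ preserve $\RR^n$, and $\phi$ restricts to the required real homeomorphism.
\end{proof}

\begin{remark}
\label{tuples}
Following~\cite{BPR}, one can treat a tuple of germs $(f_0,\dots,f_p)$ through the union of their graphs. Define its discriminant sequence by starting the algorithm with $F_n=\prod_j(u-f_j)^{2^j}$. Call two tuples equivalent if a homeomorphism $\phi$ satisfies $g_0\circ\phi=f_0$ and carries each set $\{f_j=f_0\}$ onto $\{g_j=g_0\}$. Then the Main Theorem holds for tuples, with two changes in the proof.

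In Lemma~\ref{models}, take the Weierstrass polynomials of the $u-f_j$ as separate unknowns, and read the tuple from the first $p+1$ components of $y$. In the proof of Proposition~\ref{key}, note that over a general point the multiplicity of a root of $P_n$ is the sum of $2^j$ over the graphs containing it. Since $h_n$ preserves multiplicities, it carries the graph of each $f_j$ onto that of $g_j$.

Any analytic set germ is an intersection of sets $\{f_j=f_0\}$, for a suitable tuple. So the theorem covers embedded analytic sets of any codimension, and functions defined on them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMR} M.~E. Alonso, T.~Mora, M.~Raimondo, \emph{A computational model for algebraic power series}, J. Pure Appl. Algebra \textbf{77} (1992), 1--38.

\bibitem{BPR} M.~Bilski, A.~Parusi\'nski, G.~Rond, \emph{Local topological algebraicity of analytic function germs}, J. Algebraic Geom. \textbf{26} (2017), 177--197.

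\bibitem{BN} G.~Binyamini, D.~Novikov, \emph{Complex cellular structures}, Ann. of Math. \textbf{190} (2019), 145--248.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bo1} J.~Fern\'andez de Bobadilla, \emph{Topological finite-determinacy of functions with non-isolated singularities}, Comment. Math. Helv. \textbf{79} (2004), 659--688.

\bibitem{Bo2} J.~Fern\'andez de Bobadilla, \emph{Answers to some equisingularity questions}, Invent. Math. \textbf{161} (2005), 657--675.

\bibitem{Ha} I.~Halupczok, \emph{Non-Archimedean Whitney stratifications}, Proc. London Math. Soc. \textbf{109} (2014), 1304--1362.

\bibitem{LR} L\^e D.~T., C.~P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976), 67--78.

\bibitem{Mo} T.~Mostowski, \emph{Topological equivalence between analytic and algebraic sets}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 393--400.

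\bibitem{PP1} A.~Parusi\'nski, L.~P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. \textbf{309} (2017), 254--305.

\bibitem{PP2} A.~Parusi\'nski, L.~P\u aunescu, \emph{Zariski equisingularity of surface singularities in $\CC^3$ by a local invariant}, arXiv:2602.15192.

\bibitem{PR} A.~Parusi\'nski, G.~Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra \textbf{365} (2012), 29--41.

\bibitem{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{Ro} G.~Rond, \emph{Artin approximation}, J. Singul. \textbf{17} (2018), 108--192.

\bibitem{Th} R.~Thom, \emph{Local topological properties of differentiable mappings}, in: Differential Analysis (Bombay Colloquium), Oxford Univ. Press, 1964, 191--202.

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier \textbf{18} (1968), 177--240.

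\bibitem{Va1} A.~N. Varchenko, \emph{Local topological properties of analytic mappings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 883--916.

\bibitem{Va2} A.~N. Varchenko, \emph{Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 957--1019.

\bibitem{Wh} H.~Whitney, \emph{Local properties of analytic varieties}, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\bibitem{Za} O.~Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. \textbf{77} (1971), 481--491.

\end{thebibliography}

\end{document}
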